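\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\G}{GV}
\newcommand{\Lie}{\mathcal{L}}

\title[Godbillon-Vey as Mean Shear]{The Godbillon-Vey Invariant as Mean Shear of Vortex Lines: a Short Proof of Invariance and of the Obstruction to Steady Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machon showed that the Godbillon-Vey invariant $\G$ of an integrable vorticity field depends on the vorticity alone, and that it obstructs steady flow. We deduce both facts from one observation: the density of $\G$ is the rate at which vortex lines shear, and a closed 1-form annihilating the vorticity must vanish on almost every line of non-zero mean shear. The proof needs no case analysis of potentials and no regularisation. It also gives the obstruction for all smooth steady flows when the first Betti number is zero. An example shows that the flux condition in the Beltrami case cannot be dropped.
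\end{abstract}

\maketitle

\section{Introduction}

Let an ideal fluid fill a compact 3-manifold $\Omega$ with volume form $\mu$. Its velocity $U$ and vorticity $\omega$, both smooth and tangent to $\partial\Omega$, obey
\begin{equation}
\partial_t\omega+\Lie_U\omega=0,\qquad \operatorname{div}U=0,\qquad du=\iota_\omega\mu,
\label{eq:euler}
\end{equation}
where $u$ is the 1-form dual to $U$. Any quantity which depends only on $\omega$ and is unchanged by volume-preserving diffeomorphisms is therefore conserved. The classical example is the helicity $\int_\Omega\theta\wedge d\theta$, where $\theta$ is a potential, $d\theta=\iota_\omega\mu$~\cite{moffatt,arnold}. Helicity is independent of the potential precisely when $\omega$ is \emph{fluxless}, meaning that
\begin{equation}
\int_\Omega\beta\wedge d\theta=0\quad\text{for every closed 1-form }\beta.
\label{eq:flux}
\end{equation}
This is automatic if $\Omega$ is closed.

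When the potential is integrable, $\theta\wedge d\theta=0$, one can write $d\theta=\theta\wedge\eta$ away from its zeros and form the Godbillon-Vey integral~\cite{gv}
\begin{equation}
\G=\int\eta\wedge d\eta.
\label{eq:gv}
\end{equation}
Our purpose is to give a short proof of Machon's theorem~\cite{machon} on this integral, which has three parts.
\begin{itemize}
\item[(A)] \emph{$\G$ depends only on $\omega$, and not on $\theta$ or $\eta$. It is thus an invariant of $\omega$ under volume-preserving diffeomorphisms.}
\item[(B)] \emph{$\G=0$ if some closed 1-form $\beta$ with $\beta(\omega)=0$ is non-zero almost everywhere. For instance, $\beta$ may be the difference of two integrable potentials, or the differential of a first integral.}
\item[(C)] \emph{$\G=0$ if, for some metric with volume form $\mu$, the field $\omega$ is the vorticity of a steady flow of one of Arnold's three types~\cite{ak}:}
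\begin{enumerate}
\item \emph{$U\times\omega\neq0$ almost everywhere;}
\item \emph{$\omega=\alpha U$, where $d\alpha\neq0$ almost everywhere;}
\item \emph{$\omega=\lambda U$, where $\lambda$ is constant and $\omega$ is fluxless.}
\end{enumerate}
\end{itemize}
A smooth steady flow may be of different types in different places. Our argument gives the following supplement, which allows for this.
\begin{itemize}
\item[(D)] \emph{$\G=0$ for every steady flow such that $u-\theta$ is exact. In particular, if $H^1(\Omega;\mathbb{R})=0$ then $\G\neq0$ excludes all steady flows.}
\end{itemize}

Two hypotheses are more explicit here than in~\cite{machon}. That paper takes the relevant zero sets to be nowhere dense and then neglects them in a limit of integrals. This step treats them as having zero volume, so we have written `almost everywhere' in (B) and (C). The two conditions agree for real-analytic data. We do not claim (B) or (C) for nowhere dense zero sets of positive volume, but (A) and (D) need neither condition. Secondly, type (3) is excluded in~\cite{machon} by means of helicity, which presupposes \eqref{eq:flux}. Section~\ref{sec:example} shows that the statement is false without it.

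Machon compares two potentials by writing $\theta\wedge\beta=g\,d\theta$ for their difference $\beta$. There are three cases, according as $g\,d\theta$ vanishes everywhere, on a thin set, or on a set with interior. Each leads to a singular choice of $\eta$, whose singularities must be cut out or smoothed. We keep $\eta$ fixed and average its density along vortex lines. The lines with zero average contribute nothing, and on the others $\beta$ turns out to vanish.

The use of $\G$ in fluids goes back at least to Tur and Yanovsky~\cite{tur}; see also~\cite{webb,casimir}, and~\cite{marotta} for a version of the obstruction in Aristotelian fluids. Averaging along field lines is the method Arnold applied to helicity~\cite{arnold}. Localising $\G$ on a measurable set defined by the dynamics is an idea of Duminy, developed by Heitsch, Hurder and Katok~\cite{hh,hk} (see~\cite{hl} for an account). Their sets are unions of leaves. Ours is a union of orbits of a volume-preserving flow, and so the theorems of Birkhoff and Poincar\'e suffice.

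\section{The Godbillon-Vey Invariant along Vortex Lines}
\label{sec:main}

Let $\theta$ be a smooth integrable potential on $\Omega$, and let $\phi_t$ be the flow of $\omega$, which preserves $\mu$. Sets are called invariant if $\phi_t$ preserves them. We ask only that $\eta$ be smooth and satisfy $d\theta=\theta\wedge\eta$ on an invariant open set $M$ of full measure in $\{\omega\neq0\}$, and that the function $q$ defined by
\begin{equation}
\eta\wedge d\eta=q\,\mu
\label{eq:q}
\end{equation}
be integrable. We then set $\G=\int_Mq\,\mu$.

Differentiating $d\theta=\theta\wedge\eta$ gives $\theta\wedge d\eta=0$. If $\theta$ has no zeros, we can take $\eta$ smooth on $\Omega$ and $M=\{\omega\neq0\}$. At a zero of $\omega$ the form $\eta$ is then a multiple of $\theta$, so $q=0$ there, and $\G$ is the usual integral over $\Omega$. Potentials with zeros are discussed in Section~\ref{sec:zeros}.

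\subsection{Mean Shear}

On $M$ we have $\theta\wedge\eta=\iota_\omega\mu\neq0$, so $\theta$ and $\eta$ form a basis for the covectors annihilating $\omega$. Contracting $\theta\wedge d\eta=0$ with $\omega$ shows that $\iota_\omega d\eta$ is a multiple of $\theta$, and contracting \eqref{eq:q} shows that the multiple is $q$. By Cartan's formula,
\begin{equation}
\Lie_\omega\theta=0,\qquad \Lie_\omega\eta=q\,\theta.
\label{eq:shear}
\end{equation}
Thus $\phi_t$ acts transversally as a shear of rate $q$, as is familiar for the horocycle flow.

By Birkhoff's ergodic theorem the mean shear
\[
\bar q(x)=\lim_{T\to\infty}\frac1T\int_0^Tq(\phi_tx)\,dt
\]
exists almost everywhere, and $\G=\int_M\bar q\,\mu$. By Poincar\'e's theorem almost every $x$ is recurrent, that is, $\phi_{t_n}x\to x$ for some return times $t_n\to\infty$.

Take the set of recurrent points of $M$ at which $\bar q$ exists and is non-zero. Discard from it every relatively open subset of zero volume, and call what remains $S$. Since $M$ has a countable base, only a null set has been discarded. The set $S$ is invariant, and
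\begin{equation}
\G=\int_S\bar q\,\mu.
\label{eq:S}
\end{equation}
Although $S$ need not be open, \emph{identities which hold on $S$ may be differentiated}. Indeed, if a smooth function vanished on $S$ and had non-zero differential at $x\in S$, then near $x$ the set $S$ would lie in a surface and have zero volume, which we have excluded. The same applies, component by component, to forms and vector fields. Throughout, `on $S$' means as tensors on $M$ at each point of $S$.

\subsection{Closed Forms on Sheared Lines}

Everything rests on the following claim about a smooth 1-form $\beta$ on $M$:
\begin{equation}
\beta(\omega)=0\ \text{ and }\ d\beta=0\ \text{ on }S\quad\Longrightarrow\quad\beta=0\ \text{ on }S.
\label{eq:key}
\end{equation}
To prove it, write $\beta=a\theta+b\eta$ on $S$. The functions $a$ and $b$ can be taken smooth on $M$, by orthogonal projection in any metric. Cartan's formula and \eqref{eq:shear} give, on $S$,
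\[
0=\Lie_\omega\beta=\big(\omega(a)+bq\big)\,\theta+\omega(b)\,\eta.
\]
So $b$ is constant along the vortex line through any $x\in S$, and
\[
b(x)\int_0^Tq(\phi_tx)\,dt=a(x)-a(\phi_Tx).
\]
Dividing by $T$ and letting $T$ run through the return times, we get $b(x)\bar q(x)=0$, so $b(x)=0$. Hence
\[
\beta=a\theta\quad\text{and}\quad\omega(a)=0\quad\text{on }S.
\]
The second equation says that $da$ also satisfies the hypotheses of \eqref{eq:key}. By what we have just shown, $da$ is then a multiple of $\theta$ on $S$ as well. Differentiating the first equation now gives
\[
0=d\beta=da\wedge\theta+a\,d\theta=a\,d\theta\quad\text{on }S.
\]
As $d\theta\neq0$, we have $a=0$ on $S$, which proves \eqref{eq:key}.

Statement (B) follows at once. Its hypothesis forces $S$ to have zero volume, and \eqref{eq:S} gives $\G=0$.

\subsection{Independence of the Potential}

Let $(\theta',\eta')$ be a second choice for the same $\omega$. Intersecting the two domains, we may use the same $M$ for both, and we define $q'$ and $S'$ accordingly. The form $\theta'-\theta$ is closed and annihilates $\omega$, so $\theta'=\theta$ on $S$ by \eqref{eq:key}. Since $\theta'\wedge\eta'=\theta\wedge\eta$, it follows that $\eta'=\eta+c\,\theta$ on $S$ for a smooth function $c$ on $M$. Applying $\Lie_\omega$ and using \eqref{eq:shear},
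\[
q'=q+\omega(c)\quad\text{on }S.
\]
The average of $\omega(c)$ tends to zero along return times, so $\bar q'=\bar q$ almost everywhere on $S$. By symmetry the same holds on $S'$, and off $S\cup S'$ both averages vanish almost everywhere. Thus the function $\bar q$ itself is determined almost everywhere by $\omega$, and so is its integral $\G$. A volume-preserving diffeomorphism carries $\theta$, $\eta$ and $M$ along with $\omega$ and leaves \eqref{eq:gv} unchanged. This proves (A).

\section{$\G$ and Steady Flow}
\label{sec:steady}

\subsection{The Global Obstruction}

The 1-form $\iota_Ud\theta$ is dual to $\omega\times U$. It annihilates $\omega$, and by \eqref{eq:euler}
\begin{equation}
d\,\iota_Ud\theta=\Lie_U\iota_\omega\mu=-\iota_{\partial_t\omega}\mu,
\label{eq:lamb}
\end{equation}
so it is closed when the flow is steady. For type (1) we apply (B) to this form. For type (2) we have $U(\alpha)=\operatorname{div}\omega=0$, hence $\omega(\alpha)=0$, and we apply (B) to $d\alpha$. For type (3) we use helicity, as in~\cite{machon}. By \eqref{eq:flux},
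\[
\lambda\int_\Omega|U|^2\mu=\int_\Omega u\wedge d\theta=\int_\Omega(u-\theta)\wedge d\theta=0,
\]
so $\omega=\lambda U=0$. This proves (C).

For (D), take any steady flow with $u-\theta=dF$. By \eqref{eq:key} the form $\iota_Ud\theta$ vanishes on $S$, so $U=\kappa\omega$ there, where $\kappa=u(\omega)/|\omega|^2$. Taking the divergence gives $\omega(\kappa)=0$ on $S$. Along each vortex line in $S$ we therefore have
\[
\omega(F)=u(\omega)=\kappa|\omega|^2
\]
with $\kappa$ constant. Since $F$ cannot be strictly monotone along a recurrent line, $\kappa=0$. So $u=0$ on $S$, and hence $du=0$ on $S$. But $du=\iota_\omega\mu$ has no zeros in $M$. Thus $S$ is empty and $\G=0$.

\subsection{The Local Obstruction}

For completeness we recall the pointwise statement of~\cite{machon}, which needs no new argument. If $\theta(U)$ has no zeros, contracting $\theta\wedge d\theta=0$ with $U$ shows that we may take $\eta=\iota_Ud\theta/\theta(U)$. Then \eqref{eq:lamb} and the Cauchy-Schwarz inequality give
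\[
q=-\frac{(\omega\times U)\cdot\partial_t\omega}{\theta(U)^2},\qquad
\G^2\leq\int_\Omega\frac{|\omega\times U|^2}{\theta(U)^4}\,\mu\ \int_\Omega|\partial_t\omega|^2\mu.
\]

\section{Potentials with Zeros}
\label{sec:zeros}

Machon extends $\G$ to potentials with two kinds of zero, and both extensions are instances of the definition in Section~\ref{sec:main}. Near a Morse zero one has $\theta=f\,dg$ with $f\neq0$, and the smooth choice $\eta=-df/f$ keeps $q$ bounded. A Kupka line is a closed vortex line on which $\theta$ vanishes. It is enclosed in~\cite{machon} by a torus tangent to $\omega$, inside which $\eta$ is chosen so that $q=0$ off the line. The lines and tori form a closed invariant set of zero volume, which we omit from $M$. Statements (A)--(D) therefore hold in both situations with no further argument.

\section{A Steady Flow with Flux}
\label{sec:example}

The proof is now complete. To show that the flux condition in (C) is needed, we construct a field with $\omega=U$, a nowhere zero integrable potential, and $\G\neq0$. The foliation is of the kind introduced by Thurston~\cite{thurston}, and the metric is built as in the correspondence between Reeb and Beltrami fields~\cite{eg}.

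Consider the pair of pants $\Sigma=\{w\in\mathbb{C}:\frac12\leq|1+w^2|\leq2\}$, and put
\[
y=\log|1+w^2|,\qquad \xi=-d\arg(1+w^2).
\]
Then $y$ is locally constant on $\partial\Sigma$, the form $\xi$ is closed, and $\xi\wedge dy>0$ except at $w=0$. Near that point, coordinates with $\log(1+w^2)=-\frac i2(x_1+ix_2)^2$ give $y=x_1x_2$ and $\xi=x_1dx_1-x_2dx_2$.

An oriented orthonormal coframe $\sigma_1,\sigma_2$ on a hyperbolic surface and its connection form $\sigma_0$ satisfy
\begin{equation}
d\sigma_0=\sigma_1\wedge\sigma_2,\qquad d\sigma_1=\sigma_0\wedge\sigma_2,\qquad d\sigma_2=-\sigma_0\wedge\sigma_1.
\label{eq:structure}
\end{equation}
In polar coordinates one may take $(\sigma_0,\sigma_1,\sigma_2)=(\cosh r\,d\varphi,\,dr,\,\sinh r\,d\varphi)$. Identify $\Sigma$ with the double of a hyperbolic triangle in which each cone point has been replaced by the circle $r=0$. Oriented circle bundles over $\Sigma$ are trivial, so there is a global coframe which differs from the polar one near $\partial\Sigma$ by a smooth rotation. Pull the three forms back by a smooth degree one self-map of $(\Sigma,\partial\Sigma)$ which collapses a collar onto the boundary and a disc about $w=0$ to a point. They still satisfy \eqref{eq:structure} and $\int_\Sigma\sigma_1\wedge\sigma_2\neq0$. Now, however, $\sigma_1=\sigma_2=0$ near $\partial\Sigma$, and all three vanish near $w=0$.

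On $\Omega=\Sigma\times S^1$, with angle $z$ on the second factor, let
\[
\theta_0=dz+\sigma_0+\sigma_1\cos z+\sigma_2\sin z,\qquad\eta_0=-\sigma_1\sin z+\sigma_2\cos z.
\]
From \eqref{eq:structure} we get $d\theta_0=\theta_0\wedge\eta_0$ and $\eta_0\wedge d\eta_0=-\sigma_1\wedge\sigma_2\wedge dz$. For a constant $K>0$ take $\theta=e^{Ky}\theta_0$ and $\eta=\eta_0-K\,dy$. Since $\eta_0=0$ near $\partial\Omega$, the form $d\theta$ restricts to zero on $\partial\Omega$, and Stokes' theorem gives
\[
\G=-2\pi\int_\Sigma\sigma_1\wedge\sigma_2\neq0.
\]

Let $L$ be the circle $w=0$, near which $\theta_0=dz$. For large $K$,
\[
\xi\wedge d\theta=e^{Ky}\big(K\,\xi\wedge dy\wedge dz+\xi\wedge d\theta_0\big)>0\quad\text{off }L.
\]
Put $u=\theta-dz+C\xi$, so that $du=d\theta$. As $dz\wedge d\theta=0$ near $L$, a large constant $C$ makes $u\wedge d\theta>0$ off $L$. Choose a volume form $\mu$ equal to $Ke^{Ky}dx_1\wedge dx_2\wedge dz$ near $L$, and define $\omega$ by $\iota_\omega\mu=d\theta$. Then $\omega$ is tangent to $\partial\Omega$, and $u(\omega)>0$ off $L$.

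It remains to find a metric with volume form $\mu$ in which $u$ is dual to $\omega$. Near $L$ we have $\omega=x_1\partial_1-x_2\partial_2$ and $u=C\xi+x_1m\,dz$, where $m=(e^{Kx_1x_2}-1)/x_1$ is smooth. There we use
\[
C(dx_1^2+dx_2^2)+2m\,dx_1dz+n\,dz^2,\qquad\text{where }\ C(Cn-m^2)=K^2e^{2Ky}.
\]
Off $L$, take any metric with $\omega\perp\ker u$ and $|\omega|^2=u(\omega)$. Patch the two by a partition of unity, which preserves the duality. Finally rescale on $\ker u$ to make the volume form $\mu$, which changes nothing near $L$.

The field $U=\omega$ is now its own curl. It is therefore a steady Euler flow, with pressure $-|U|^2/2$, and it has $\G\neq0$.

The example also shows that (B) needs some condition on the zeros of $\beta$. Near $\partial\Omega$ the function $y$ is a first integral of $\omega$, so adding to $\theta$ the differential of a small bump function of $y$ supported there gives a second nowhere zero integrable potential. By (A), it has the same non-zero $\G$.

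\end{document}
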